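\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbC}{\mathbb{C}}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title[Point charge potentials along lines]{A short proof of the $2n-1$ bound for point charge potentials along lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Duan and Oliveira recently showed that the potential of $n$ point charges, restricted to a line, either vanishes identically or has at most $2n-1$ critical points, as conjectured by Gabrielov--Novikov--Shapiro. We give a short proof which covers all exponents $p>0$, charges of both signs, charges on the line, and degenerate critical points. It combines Oliveira's duality with the argument principle, applied to the field of collinear charges shifted by a small constant.
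\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

How many equilibria can the field of $n$ point charges have? The question originates in Maxwell's treatise \cite{Maxwell}, and the answer $(n-1)^2$ associated with his name was refuted by Arathoon--Ball--Kvalheim \cite{ABK}. This note concerns its one-dimensional version. Charges $\zeta_1,\ldots,\zeta_n\in\bbR$ placed at $A_1,\ldots,A_n\in\bbR^3$ generate the potential
\[
V_p(X)=\sum_{j=1}^n\frac{\zeta_j}{|X-A_j|^p},\qquad p>0.
\]
Parametrize a line $L$ by arclength $x$. If $a_j$ is the point of $L$ nearest to $A_j$ and $b_j\geq0$ is the distance from $A_j$ to $L$, then
\begin{equation}\label{eq:restriction}
V_p|_L(x)=\sum_{j=1}^n\frac{\zeta_j}{|z_j-x|^p},\qquad z_j=a_j+ib_j\in\bbC.
\end{equation}
Gabrielov--Novikov--Shapiro \cite[Conjecture 1.9]{GNS} predicted at most $2n-1$ critical points for this function when $p\geq1$.

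The conjecture was proved for all $p>0$ by Duan \cite{Duan} and, independently, by Oliveira \cite{Oliveira}. Binyamini--Kiro--Logunov--Novikov--Zakharov \cite{BKLNZ} obtained the bound $4n-2$ in the Coulomb case by another method. Duan's proof uses Wronskians, Gegenbauer polynomials, and a theorem of Anisov on convex projective curves. Oliveira's is the shorter of the two. He transposes an evaluation matrix to pass to a planar potential of collinear charges, and counts its critical points by degree theory. Most of his work goes into degenerate critical points. He classifies the homogeneous solutions of a singular equation at points of the axis, and finds the degrees of their gradients by a homotopy in $p$. He then uses two transversality arguments to reach a Morse function with nonzero total charge.

We keep Oliveira's transposition and the use of degrees, and show that the rest can be replaced by one elementary step: instead of counting the zeroes of the planar field $F$, we count the solutions of $F=c$ and $F=-c$ together, for a small $c>0$. No local model at degenerate points of the axis, no Morse function, and no expansion at infinity is then needed.

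\subsection{Main result}

We prove \cite[Theorem 1]{Oliveira} in the following form. The improvement by $\ell$, which is also noted in \cite{Duan}, takes no extra work.

\begin{theorem}\label{thm:main}
Let $p>0$. In \eqref{eq:restriction}, merge the terms with equal $z_j$ and delete those whose coefficient is then zero. Let $N\leq n$ be the number of terms left, and let $\ell\geq0$ of them have $b_j=0$. If $N=0$, then $V_p|_L\equiv0$. Otherwise, the number of distinct critical points of $V_p|_L$ in its domain is at most
\[
2N-\ell-1\leq 2N-1.
\]
\end{theorem}

We deduce this from a statement about the kernel
\[
K(z)=\frac{1}{z\,|z|^p}=\frac{\bar z}{|z|^{p+2}},\qquad z\in\bbC\setminus\{0\}.
\]

\begin{theorem}\label{thm:kernel}
Let $p>0$ and let $Z\subset\bbC$ be a set of $m$ points which is invariant under complex conjugation. If the numbers $\gamma_w\in\bbC$ are not all zero, then the function
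\begin{equation}\label{eq:g}
g(x)=\sum_{w\in Z}\gamma_wK(w-x)
\end{equation}
has at most $m-1$ distinct zeroes in $\bbR\setminus Z$.
\end{theorem}

Theorem \ref{thm:main} follows at once. For $N\geq1$, number the remaining terms $1,\ldots,N$. Then
\[
(V_p|_L)'(x)=p\sum_{j=1}^N\frac{\zeta_j(a_j-x)}{|z_j-x|^{p+2}}
=\frac p2\sum_{j=1}^N\zeta_j\big(K(z_j-x)+K(\bar z_j-x)\big)
\]
has the form \eqref{eq:g}, with nonzero coefficients, for the set $Z=\{z_1,\bar z_1,\ldots,z_N,\bar z_N\}$ of $2N-\ell$ points.

The proof of Theorem \ref{thm:kernel} rests on the fact that, for real $q_r$ and $x_r$, the function $F(z)=\sum_{r=1}^m q_rK(z-x_r)$ behaves like a rational function with $m$ simple poles which vanishes at infinity. Section \ref{sec:local} provides the local information needed for the argument principle. In Section \ref{sec:count} we deduce that $F$ takes a generic real value at most $m$ times. Each zero of $F$, including the one at infinity, produces two solutions of $F=\pm c$, so there are at most $m-1$ finite zeroes. Section \ref{sec:evaluation} finishes the proof by transposition. Section \ref{sec:complements}, which is not needed for Theorem \ref{thm:main}, recovers Oliveira's Haar theorem and discusses multiplicities.

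\begin{remark}[Sharpness]
The example in \cite[Remark 1]{Oliveira} adapts to every $\ell$. Take $\zeta_j=1$ and $a_j=j$ for $1\leq j\leq N$, with $b_j=0$ for $\ell$ indices and $b_j=\epsilon$ for the others. As $\epsilon\to0$, the potential stays bounded at the half-integers, while at $1,\ldots,N$ it is infinite or at least $\epsilon^{-p}$. For small $\epsilon$ it therefore has $N-1$ local minima and $N-\ell$ local maxima.
\end{remark}

\subsection*{Acknowledgments}

The transposition in Section \ref{sec:evaluation}, and the idea of counting equilibria of collinear charges by degrees, are taken from \cite{Oliveira}. The nonreal case of Lemma \ref{lem:local} is a classical property of generalized analytic functions \cite{Vekua}, and a version of it appears in both \cite{Duan} and \cite{Oliveira}. Perturbing in both directions to account for zeroes without a sign change is a familiar device for Chebyshev systems \cite{KarlinStudden}. The contribution of this note is to apply that device to the planar field, where it handles degenerate points of the axis, the point at infinity, and charges on $L$ at the same time.

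\subsection*{Tool and computational resource disclosure}

This note was written by an AI system. The proofs do not rely on machine computation.

\section{Local analysis of the zeroes}\label{sec:local}

For a smooth complex-valued function $G$ with no zero on a counterclockwise circle $C$, let $\deg(G,C)$ be the winding number of $G|_C$ about $0$. We use only two standard facts about it, which are the topological forms of Rouch\'e's theorem and of the argument principle; see \cite[\S\S5--6]{Milnor}.
\begin{enumerate}
\item[(D1)] If $|G-H|<|H|$ on $C$, then $\deg(G,C)=\deg(H,C)$.
\item[(D2)] Let $B_1,\ldots,B_k$ be disjoint closed disks in the interior of a closed disk $B$. If $G$ is smooth and has no zero on $B\setminus\bigcup_i\operatorname{int}B_i$, then $\deg(G,\partial B)=\sum_i\deg(G,\partial B_i)$. In particular, a smooth function on $B$ with nonzero degree on $\partial B$ has a zero in $B$.
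\end{enumerate}

Until the end of Section \ref{sec:count}, let $m\geq1$, let $x_1,\ldots,x_m\in\bbR$ be distinct, let $q_1,\ldots,q_m\in\bbR\setminus\{0\}$, and put
\[
F(z)=\sum_{r=1}^m q_rK(z-x_r),\qquad z=x+iy\in\Omega=\bbC\setminus\{x_1,\ldots,x_m\}.
\]
This function is real analytic, takes real values on the real axis, and tends to $0$ at infinity, while $|F|\to\infty$ at each $x_r$. Differentiating $K=z^{-1}(z\bar z)^{-p/2}$ gives
\begin{equation}\label{eq:K}
K_z=-\frac{p+2}{2}\,\frac Kz,\qquad
K_{\bar z}=-\frac p2\,\frac K{\bar z}=-\frac p2\,|z|^{-p-2}.
\end{equation}
Since $\im K=-y|z|^{-p-2}$, and the $q_r$ and $x_r$ are real, it follows that\footnote{The first equation is a first-order form of Weinstein's equation $U_{xx}+U_{yy}+\frac pyU_y=0$ \cite{Weinstein} for the potential $U=\sum_r q_r|z-x_r|^{-p}$ of \cite{Oliveira}. Indeed, $U_x-iU_y=-pF$.}
\begin{equation}\label{eq:CR}
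F_{\bar z}=\frac{p}{2y}\im F\quad\text{if }y\neq0,
\qquad\qquad
F_{\bar z}=\frac{p}{p+2}\,F_z\quad\text{if }y=0.
\end{equation}

\begin{lemma}\label{lem:local}
Suppose that $F(z_0)=c\in\bbR$, and that either $z_0\notin\bbR$ or $F_x(z_0)\neq0$. Then $z_0$ is an isolated zero of $F-c$, and $F-c$ has positive degree on all small circles centered at $z_0$.
\end{lemma}

\begin{proof}
By (D1), it is enough to find $A\neq0$ and $k\geq1$ such that
\begin{equation}\label{eq:model}
|F(z_0+h)-c-Ah^k|<|Ah^k|\qquad\text{for all small }h\neq0.
\end{equation}

Let $z_0\notin\bbR$. As $F$ is analytic and nonconstant on the connected set $\Omega$, we have $F(z_0+h)-c=P(h,\bar h)+O(|h|^{k+1})$ for a nonzero homogeneous polynomial $P$ of some degree $k\geq1$. Because $c$ is real, $\im F(z_0+h)=O(|h|^k)$. The terms of degree $k-1$ in the first equation of \eqref{eq:CR} therefore give $P_{\bar h}=0$. Thus $P=Ah^k$, and \eqref{eq:model} holds.

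Let $z_0\in\bbR$ and put $A=F_z(z_0)$. By the second equation of \eqref{eq:CR},
\[
F(z_0+h)-c=Ah+\frac{p}{p+2}\,A\bar h+O(|h|^2).
\]
Here $A\neq0$, since $F_x(z_0)\neq0$. As $0<p/(p+2)<1$, we obtain \eqref{eq:model} with $k=1$.
\end{proof}

\section{Perturbation by a constant}\label{sec:count}

The restriction of $F$ to each interval of $\Omega\cap\bbR$ is analytic and unbounded, hence nonconstant. So the real function $F|_{\Omega\cap\bbR}$ has only countably many zeroes and countably many critical points.

\begin{lemma}\label{lem:level}
For all but countably many $c\in\bbR$, the equation $F=c$ has at most $m$ solutions in $\Omega$.
\end{lemma}

\begin{proof}
Let $c$ be neither $0$ nor a critical value of $F|_{\Omega\cap\bbR}$. The solutions are isolated by Lemma \ref{lem:local}. They stay away from the $x_r$ and from infinity, so there are finitely many. By (D1), the degree of $F-c$ is $0$ on a large circle, where $-c$ dominates, and is $-1$ on a small circle about $x_r$, where $q_rK(z-x_r)$ dominates. By (D2), the degrees on small circles about the solutions add up to $m$. Each of them is at least $1$ by Lemma \ref{lem:local}.
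\end{proof}

\begin{proposition}\label{prop:count}
The function $F$ has at most $m-1$ distinct zeroes in $\Omega$.
\end{proposition}

\begin{proof}
Let $w_1,\ldots,w_k$ be distinct zeroes. Choose disjoint closed disks $B_i\subset\Omega$ centered at the $w_i$ as follows. If $w_i\notin\bbR$, we require that $\deg(F,\partial B_i)>0$, as Lemma \ref{lem:local} allows. If $w_i\in\bbR$, we require only that $F\neq0$ at the two real points of $\partial B_i$. Also choose $T>0$ with $F(\pm T)\neq0$ such that all the $B_i$ and $x_r$ lie in $\{|z|<T\}$. For every sufficiently small $c>0$, we find the following distinct points at which $F=\pm c$.
\begin{itemize}
\item Two in $B_i$ if $w_i\notin\bbR$. By (D1), both $F-c$ and $F+c$ have positive degree on $\partial B_i$, so each vanishes in $B_i$.
\item Two in $B_i$ if $w_i\in\bbR$. On the real axis $F$ is real, and by the intermediate value theorem $|F|$ takes the value $c$ on each side of $w_i$.
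\item One in $(-\infty,-T)$ and one in $(T,\infty)$, for the same reason, since $F\to0$ at infinity.
\end{itemize}
Taking $c$ such that the bound of Lemma \ref{lem:level} holds for both $c$ and $-c$, we get $2k+2\leq2m$.
\end{proof}

\section{The evaluation matrix}\label{sec:evaluation}

\begin{proof}[Proof of Theorem \ref{thm:kernel}]
Suppose that $g$ vanishes at $m$ distinct points $x_1,\ldots,x_m\in\bbR\setminus Z$. Then the square matrix $[K(w-x_r)]_{1\leq r\leq m,\,w\in Z}$ is singular, and so is its transpose. Hence some nonzero $q\in\bbC^m$ satisfies
\[
\sum_{r=1}^m q_rK(w-x_r)=0\qquad\text{for all }w\in Z.
\]
Since $K(\bar z)=\overline{K(z)}$ and $Z$ is invariant under conjugation, $\bar q$ solves the same system. Passing to the real or the imaginary part, we may take $q$ real and nonzero. Now $F(z)=\sum_r q_rK(z-x_r)$ has at least one and at most $m$ nonzero terms, and it vanishes at the $m$ points of $Z$. This contradicts Proposition \ref{prop:count}.
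\end{proof}

The proof of Theorem \ref{thm:main} is now complete.

\section{Complements}\label{sec:complements}

Oliveira derives his bound from the following statement \cite[Theorem 2]{Oliveira}, which is also a consequence of Theorem \ref{thm:kernel}.

\begin{corollary}
Let $p>0$, let the points $z_j=a_j+ib_j$, $1\leq j\leq N$, be distinct with $b_j\geq0$, and let $\alpha_j,\beta_j\in\bbR$ be not all zero. Then
\[
f(x)=\sum_{j=1}^N\frac{\alpha_j+\beta_jx}{|z_j-x|^{p+2}}
\]
has at most $2N-1$ distinct zeroes in $D=\bbR\setminus\{z_1,\ldots,z_N\}$.
\end{corollary}

\begin{proof}
We may discard the terms with $\alpha_j=\beta_j=0$. If every $b_j$ is positive, the $j$-th term is a linear combination of $K(z_j-x)$ and $K(\bar z_j-x)$, so Theorem \ref{thm:kernel} applies.

Otherwise, every interval of $D$ has an endpoint at which $|f|\to\infty$, so the zeroes of $f$ are isolated. Suppose that there are at least $2N$. Center disjoint closed intervals in $D$ at $2N$ of them, with $f\neq0$ at the endpoints, and cut each interval in half. For small $c>0$, on each of the $4N$ halves one of the two functions $f\pm c|z_1-x|^{-p-2}$ has opposite signs at the two ends. One of these functions therefore does so on at least $2N$ halves. The signs persist, and the $z_j$ remain distinct, when every vanishing $b_j$ is replaced by a small positive number. The resulting function has at least $2N$ zeroes, which contradicts the first case.
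\end{proof}

\begin{remark}[Multiplicities]
Duan \cite{Duan} counts critical points with multiplicity when $\ell=0$. Our argument shows that Theorems \ref{thm:main} and \ref{thm:kernel} hold with multiplicity in all cases. Put $K_k=\partial_x^kK$. If $g$ vanishes to order at least $m_r$ at $x_r$, with $\sum_r m_r=m$, then the transposition of Section \ref{sec:evaluation} gives a nontrivial real combination $F$ of the functions $K_k(z-x_r)$, $0\leq k<m_r$, which vanishes on $Z$. Both equations \eqref{eq:CR} can be differentiated in $x$, so Lemma \ref{lem:local} applies to this $F$ and to each $K_k$.

The function $K_k$ is homogeneous of degree $-p-1-k$ and has no zeroes. On the real axis this is clear from $K(x)=\pm|x|^{-p-1}$, and a nonreal zero would give a ray of zeroes, contrary to Lemma \ref{lem:local}. By \eqref{eq:K}, $K_k/K$ is a homogeneous polynomial of degree $k$ in $1/z$ and $1/\bar z$. On the unit circle $K_k$ is therefore $z^{-k-1}$ times a polynomial in $z$, and has degree at least $-k-1$. Near each $x_r$ that occurs in $F$, the term with the largest $k$ dominates. So $|F|\to\infty$ there, and $F-c$ has degree at least $-m_r$ on small circles about $x_r$. The proofs in Section \ref{sec:count} now apply and give $F$ at most $m-1$ zeroes, a contradiction.
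\end{remark}

\end{document}
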